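\documentclass[a4paper]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{observation}{Observation}
\newtheorem{myclaim}{Claim}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\N}{\mathsf{N}}

\begin{document}

\title{The Recognition of Intersections of Orders from Hereditary Classes\\ Containing the Series-Parallel Orders is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Permutation, simple-triangle and trapezoid graphs correspond to partial orders of the form $P_1\cap P_2$, where each $P_i$ is a linear order or an interval order. All three classes can be recognized in polynomial time. We study the same recognition problem when $P_1$ and $P_2$ are taken from arbitrary hereditary classes $\cP_1$ and $\cP_2$, neither of which contains all orders. We prove that it is NP-hard whenever both classes contain the series-parallel orders. No further assumption on the classes is needed. We also prove that the problem is NP-hard for any three or more such classes, provided only that they contain the linear orders. Thus the theorem of Yannakakis on dimension and interval dimension holds for the $\cP$-dimension of every hereditary class $\cP$ that contains all linear orders but not all orders. If $\cP$ is also closed under substitution, then deciding whether the $\cP$-dimension is at most $r$ is NP-hard for every $r\geq 2$, with the single exception of ordinary dimension two.
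\end{abstract}

\section{Introduction}\label{sec-intro}

Many classes of geometric intersection graphs are best understood through partial orders. If objects are drawn between two parallel lines, then the relation ``lies entirely to the left of'' is often the intersection of two orders, one for each line. For segments both orders are linear, for trapezoids both are interval orders, and for the simple triangles of Corneil and Kamula~\cite{CK} there is one of each kind. The corresponding graph recognition problems are therefore instances of one general question. For fixed classes $\cP_1,\ldots,\cP_r$ of orders, how hard is it to decide whether a given order belongs to the class
\[
\cP_1\wedge\cdots\wedge\cP_r=\{P_1\cap\cdots\cap P_r \mid P_i\in\cP_i\}\,?
\]
When all the classes are equal to $\cP$, this asks whether the \emph{$\cP$-dimension} is at most $r$.

For $r=2$, several cases are polynomial. They include two linear orders~\cite{DM,Spinrad} and two interval orders~\cite{MS}. Mertzios~\cite{Mertzios} settled the longstanding case of a linear order and an interval order, and drew attention to how little was known about intersections of orders from different classes. Takaoka later gave another algorithm for that case~\cite{Tak1}, and an algorithm for a linear order and a semiorder~\cite{Tak2}. For $r\geq3$, Yannakakis~\cite{Yan} proved NP-completeness for linear orders and for interval orders. Dimension three remains hard for inputs of height two~\cite{FMP}. Each of these results depends on the structure of the particular classes involved.

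For vertex partitions of graphs, on the other hand, there is a general theorem. Farrugia~\cite{Farrugia} proved that partitioning the vertices into two nontrivial additive hereditary properties is always NP-hard, except for bipartiteness. Our problem is closer to edge covering, because every pair that is missing from $P$ must be missing from some $P_i$. Individual problems of that kind are known to be hard, such as covering a graph by two cographs~\cite{HW} and covering a digraph by two partial orders~\cite{GJLR}. To our knowledge, no theorem covering arbitrary hereditary classes was known for intersections of orders.

\medskip
\noindent\textbf{Our contribution.}
A class of orders is \emph{hereditary} if it is closed under induced suborders, and \emph{proper} if it omits some order. Let $\cP_1,\ldots,\cP_r$ be proper hereditary classes. We prove that the recognition of $\cP_1\wedge\cdots\wedge\cP_r$ is NP-hard in each of the following cases:
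\begin{itemize}
\item $r=2$ and both classes contain all series-parallel orders (Theorem~\ref{thm-two});
\item $r\geq3$ and every class contains all linear orders (Theorem~\ref{thm-three}).
\end{itemize}
The first result applies, for example, to any two classes among the series-parallel, two-dimensional, linear-interval, bounded tolerance and trapezoid orders. It also applies to the $Q$-free orders, for every order $Q$ that is not series-parallel. Unless $\mathrm{P}=\mathrm{NP}$, a polynomial case among proper hereditary classes containing the linear orders must therefore have at most two factors, and if it has two then one of them must omit a series-parallel order. The algorithms above are of this kind, since interval orders omit $\two+\two$.

Our proof has three ingredients. The first is a gadget called a \emph{frame}, which forces a pair of elements to be related in a prescribed factor. Frames play the role of the uniquely partitionable graphs in~\cite{Farrugia}. As there, they come from a factorization of the class, although our construction is different and uses Ramsey theory. The second is a gadget called a \emph{switch}, which is extracted from a smallest forbidden order and expresses a disjunction. These two gadgets give a reduction for classes closed under substitution, and the reduction remains sound when membership in the classes is only checked on sets of bounded size. The third ingredient is an amplification lemma. It uses this local soundness to remove the assumption of closure under substitution.

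\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec-prelim} contains notation and the Ramsey tools. Frames are constructed in Section~\ref{sec-frames} and switches in Section~\ref{sec-switches}. In Section~\ref{sec-sat} we combine them to encode satisfiability. The amplification lemma and the main theorems are proved in Section~\ref{sec-main}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}

An \emph{order} is an irreflexive transitive relation on a nonempty finite set. We often use the same symbol for an order and its ground set. Suborders are induced, and classes are closed under isomorphism. A \emph{realizer} of $P$ is a tuple of orders on the ground set of $P$ whose intersection is $P$. These orders need not be linear. In a realizer $(P_1,\ldots,P_r)$ we write $<_i$ for $<_{P_i}$.

We write $P+Q$ for the disjoint union, $P\oplus Q$ for the linear sum (all of $P$ below all of $Q$), and $P\times Q$ for the Cartesian product. The two-element chain is $\two$. The \emph{substitution} $R[U_x:x\in R]$ replaces each element $x$ of $R$ by an order $U_x$, whose elements inherit the relations of $x$. We write $R[U]$ if every $U_x$ is a copy of $U$. If $C$ and $D$ are linear extensions of $Y$ and $X$, respectively, then
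\begin{equation}\label{eq-product}
X\times Y=X[C]\cap Y[D].
\end{equation}
A \emph{module} is a subset whose elements all have the same relation to each element outside it. An order is \emph{prime} if every module is the whole set or has at most one element.

The class of linear orders is $\Lin$. The class $\SP$ of \emph{series-parallel} orders is generated from single points by $+$ and $\oplus$. An order is series-parallel if and only if it does not contain the four-element order $\N$ with relations $a<c$, $b<c$, $b<d$~\cite{VTL}.

Let $X$ be a finite set with at least two elements, and let $X^n$ be the set of words of length $n$ over $X$. The shorter words are the \emph{nodes} of $X^n$. Two distinct words \emph{branch} at their longest common prefix. The \emph{type} of an ordered pair of distinct words is the ordered pair of letters that follow this prefix. Suppose that every node $v$ carries an order $O_v$ on $X$. The resulting \emph{tree order} on $X^n$ contains a pair that branches at $v$ exactly when its type belongs to $O_v$. If $X$ is an order and every $O_v$ equals $X$, the tree order is denoted by $X^{[n]}$.

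\subsection{Closed classes}

A class is \emph{closed} if it is hereditary, contains $\two$, and is closed under substitution. Every closed class contains $\Lin$. A closed class other than $\Lin$ is called \emph{nonlinear}; it contains $\SP$. If $\A$ and $\B$ are closed then so is $\A\wedge\B$, because substitution can be performed in the two factors separately. The smallest closed class containing a set $\G$ of orders is denoted by $\langle\G\rangle$.

\begin{observation}\label{obs-tree}
Suppose that the order at every node of $X^n$ contains $\two$ and a copy of every member of $\G$. Then the tree order contains every member of $\langle\G\rangle$ with at most $n$ elements.
\end{observation}

Indeed, a member of $\langle\G\rangle$ with at least two elements is a substitution $R[U_x:x\in R]$ of smaller members, where $R$ is a suborder of an order in $\G\cup\{\two\}$. We embed $R$ at the root and use induction.

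A sequence of classes \emph{converges} if each order belongs to almost all of them or to only finitely many. Its \emph{limit} consists of the orders of the former kind. There are countably many orders up to isomorphism, and each has finitely many realizers of a given length. This gives the next observation.

\begin{observation}\label{obs-limit}
Every sequence of classes has a convergent subsequence. Limits of closed classes are closed, and limits commute with $\wedge$.
\end{observation}

We use the following case of the Ramsey theorem for orders~\cite{NR,PTW}. For every order $U$ and every $c$, there is an order $V$ such that every $c$-coloring of the unordered incomparable pairs of $V$ is constant on the incomparable pairs of some copy of $U$.

\begin{lemma}\label{lem-proper}
\begin{enumerate}
\item[(a)] If $\A$ and $\B$ are proper hereditary classes, then so is $\A\wedge\B$.
\item[(b)] If $\A$ is a proper closed class, then $\A\wedge\Lin\not\subseteq\A$, and $U\times\two\notin\A$ for some $U\in\A$.
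\end{enumerate}
\end{lemma}

\begin{proof}
(a) Heredity is clear. Take an order $U$ of dimension at least three that belongs to neither class, and take $V$ as above for $c=4$. Suppose that $V=P_1\cap P_2$ with $P_1\in\A$ and $P_2\in\B$. Color each incomparable pair by the set of indices $i$ for which it is comparable in $P_i$. On a monochromatic copy of $U$, each $P_i$ either equals $U$ or is linear. Neither can equal $U$, so $U$ has dimension at most two, a contradiction.

(b) Otherwise $\A$ contains all intersections of linear orders, or all Boolean lattices. In both cases it contains all orders.\qed
\end{proof}

\subsection{Ramsey properties of words}

We define copies inside $X^M$ recursively. A \emph{copy} of $X^0$ is a single word. A copy of $X^{n+1}$ consists of a node $v$ and, for each letter $a$, a copy of $X^n$ whose words begin with $va$. Its nodes are $v$ and the nodes of these smaller copies. The natural bijection between $X^n$ and a copy preserves types. The next lemma belongs to the standard Ramsey theory of trees~\cite{Deuber,Milliken}. We prove the form that we need.

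\begin{lemma}\label{lem-ramsey}
Fix alphabets $X,Y$ and integers $n,c\geq1$.
\begin{enumerate}
\item[(a)] For every $c$-coloring of the nodes of $X^{cn}$, there is a copy of $X^n$ whose nodes have one color.
\item[(b)] There are $M,M'$ with the following property. Color with $c$ colors the ordered pairs of points of $X^M\times Y^{M'}$ that differ in both coordinates. Then there are copies of $X^n$ and $Y^n$ on whose product the color of a pair depends only on its two types.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We show that in depth $n_1+\cdots+n_c$ there is, for some color $\gamma$, a copy of $X^{n_\gamma}$ whose nodes have color $\gamma$. This is trivial if some $n_\gamma$ is zero. Otherwise let $\gamma$ be the color of the root, and apply induction below each child with $n_\gamma$ reduced by one. If some child yields another color, we are done. If not, the copies combine at the root.

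(b) First, every $c$-coloring of the \emph{words} of $X^{cn}$ is constant on a copy of $X^n$. Indeed, either every word of length $n$ has an extension of the last color, or we can apply induction on $c$ to the extensions of one that does not.

Second, for large $M$ every $c$-coloring of $X^M\times X^M$ is constant on a product of two copies of $X^n$. To see this, restrict the second coordinate to a copy of $X^{cn}$. Color each word in the first coordinate by the coloring that it induces on this copy, and apply the first statement to the two coordinates in turn.

Now consider a coloring of the ordered pairs of distinct words of $X^M$. We apply the second statement to each ordered pair of children of the root, and then repeat the process inside the copies that remain. For large $M$ this gives a copy of any prescribed depth in which the color of a pair depends only on its branching node and its type. Label each node by its function from types to colors. By (a), there is a copy of $X^n$ in which the color depends only on the type.

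Finally we pass to the product. Choose $M'$ so that the previous paragraph applies to $Y^{M'}$ with $c^{|X|^2}$ colors. Color each pair of $X^M$ by the coloring that it induces on the pairs of $Y^{M'}$, and make this color depend only on the type. Then color each pair of $Y^{M'}$ by the resulting function from types over $X$ to colors, and do the same.\qed
\end{proof}

\section{Factorizations and frames}\label{sec-frames}

In this section and in Section~\ref{sec-sat}, $\C$ is a proper class that is a product of two closed classes. We fix a factorization
\[
\C=\A_1\wedge\cdots\wedge\A_k
\]
into closed classes with $k$ as large as possible. The maximum exists because such a product contains all orders of dimension at most $k$. A \emph{full realizer} is a realizer $(P_1,\ldots,P_k)$ with $P_i\in\A_i$ for all $i$. For a nonempty set $J\subseteq[k]=\{1,\ldots,k\}$, put $\A_J=\bigwedge_{j\in J}\A_j$ and $\bar J=[k]\setminus J$. Each $\A_J$ is contained in $\C$ and is therefore proper. We call a nonempty set $J\subsetneq[k]$ a \emph{split} if both $\A_J$ and $\A_{\bar J}$ are nonlinear.

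\begin{observation}\label{obs-strict}
If $\emptyset\neq I\subseteq J$ and $\A_J\subseteq\A_I$, then $I=J$.
\end{observation}

Indeed, otherwise $\A_I\wedge\Lin\subseteq\A_J\subseteq\A_I$, contrary to Lemma~\ref{lem-proper}(b).

The next lemma says that, in a suitable part of a large Cartesian product, each member of a full realizer depends on only one of the two coordinates. The use of Ramsey theory on products is classical in dimension theory (cf.~\cite{Trotter}). Here we combine it with the maximality of $k$.

\begin{lemma}\label{lem-box}
Let $\X,\Y$ be closed classes with $\X\wedge\Y=\C$, and let $W\in\X$. There are $X\in\X$ and $Y\in\Y$ with the following property. For every full realizer of $X\times Y$, there are a nonempty set $I\subsetneq[k]$, a copy $W'$ of $W$ in $X$, and a chain $Y'$ of $|W|+1$ elements in $Y$, such that
\begin{enumerate}
\item[(a)] $\X\subseteq\A_I$ and $\Y\subseteq\A_{\bar I}$;
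\item[(b)] $(x,y)<_i(x',y')$ for all $i\notin I$, all distinct $x,x'\in W'$, and all $y<y'$ in $Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\geq2$, let $X_n$ be a linear sum of all members of $\X$ with at most $n$ elements, and define $Y_n$ similarly. Take $M,M'$ from Lemma~\ref{lem-ramsey}(b) for these alphabets, depth $n$, and $2^k$ colors. We show that $X=X_n^{[M]}$ and $Y=Y_n^{[M']}$ work for some $n$. Suppose not, and fix for every $n$ a full realizer for which the conclusion fails.

Color an ordered pair by the set of indices $i$ for which it belongs to $P_i$, and pass to the copies of $X_n^n$ and $Y_n^n$ given by Lemma~\ref{lem-ramsey}(b). For every $i$ there is now a set $T_i$ of pairs of types such that a pair of points that differ in both coordinates belongs to $P_i$ exactly when its pair of types lies in $T_i$. The set $T_i$ contains $((a,b),(c,d))$ whenever $a<_{X_n}b$ and $c<_{Y_n}d$.

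\medskip
\textbf{The structure of $T_i$.}
Suppose that $((a,b),(c,d))$ and $((a',b'),(c',d'))$ belong to $T_i$. Consider three points whose coordinates begin as follows:
\[
(a\ldots,\;c'c\ldots),\qquad (ba'\ldots,\;c'd\ldots),\qquad (bb'\ldots,\;d'\ldots).
\]
In $P_i$ the first is below the second and the second is below the third. Transitivity gives $((a,b),(c',d'))\in T_i$. Hence $T_i=S_i\times S_i'$ for relations $S_i$ on $X_n$ and $S_i'$ on $Y_n$ that extend the respective orders.

Using a three-element chain in the second coordinate, we obtain the following rule for distinct words $\xi,\xi',\xi''$ of the first coordinate. If the types of $(\xi,\xi')$ and $(\xi',\xi'')$ belong to $S_i$, then so does the type of $(\xi,\xi'')$. If $S_i$ contains both $(a,b)$ and $(b,a)$, apply this rule to words beginning with $ac$, $b$, and $ad$, for any distinct letters $c,d$ of $X_n$. It follows that $S_i$ is \emph{complete}, that is, it contains all pairs of distinct letters. Otherwise the rule shows that $S_i$ is an order. The same holds for $S_i'$. The two relations are not both complete, since $P_i$ has no cycle.

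Moreover $\bigcap_i S_i=X_n$. Indeed, if $a\neq b$ and $a\not<_{X_n}b$, take two points whose first coordinates have type $(a,b)$ and whose second coordinates increase. This pair is missing from some $P_i$, and so $(a,b)\notin S_i$. Similarly $\bigcap_i S_i'=Y_n$.

\medskip
\textbf{Passing to the limit.}
Pass to a subsequence of the values $n$ on which it is always the same relations $S_i,S_i'$ that are complete, and on which the closed classes generated by each of the others converge. Denote the limits by $\cS_i$ and $\cS_i'$. A complete relation defines no class and is omitted from the products below. By the previous paragraph and Observation~\ref{obs-limit},
\[
\X\subseteq\bigwedge_i\cS_i,\qquad \Y\subseteq\bigwedge_i\cS_i'.
\]
We also have $\cS_i\wedge\cS_i'\subseteq\A_i$. To see this, let $Z\in\cS_i$ and $Z'\in\cS_i'$ have the same ground set. For large $n$, Observation~\ref{obs-tree} embeds them into $S_i^{[n]}$ and $(S_i')^{[n]}$. Taking the two embeddings as coordinates embeds $Z\cap Z'$ into $P_i$. If one of the relations is complete, any injection serves for its coordinate.

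Thus the classes $\cS_i$ and $\cS_i'$ together form a factorization of $\C$. Every index $i$ contributes at least one factor, and by the maximality of $k$ it contributes exactly one. Let $I$ be the set of indices for which $S_i$ is an order. Both $I$ and $\bar I$ are nonempty, and (a) holds. For $i\notin I$ the relation $S_i$ is complete, so (b) holds once $n$ is large enough for the copies to contain $W$ and the required chain. This contradicts the choice of the realizers.\qed
\end{proof}

By~(\ref{eq-product}), the order $X\times Y$ belongs to $\C$ and so has a full realizer. We obtain the following consequence.

\begin{corollary}\label{cor-dominate}
If $\X,\Y$ are nonlinear closed classes with $\X\wedge\Y=\C$, then $\X\subseteq\A_J$ and $\Y\subseteq\A_{\bar J}$ for some split $J$.
\end{corollary}

We now introduce our forcing gadget.

\begin{definition}\label{def-frame}
Let $\emptyset\neq J\subsetneq[k]$. A \emph{$J$-frame} is a set $F$ partitioned into two \emph{halves} $F^0,F^1$, with a \emph{source} $\sigma_F\in F^1$, a \emph{sink} $\tau_F\in F^0$, a \emph{first order} in $\A_J$, and a \emph{second order} in $\A_{\bar J}$, such that:
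\begin{enumerate}
\item all of $F^0$ is below all of $F^1$ in the second order;
\item for every full realizer of the intersection of the two orders, the set $I(F)=\{i\mid\sigma_F<_i\tau_F\}$ is nonempty and satisfies $\A_J\subseteq\A_{I(F)}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem-frame}
A $J$-frame exists for every nonempty set $J\subsetneq[k]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-proper}(b) there is $U\in\C$ with $U\times\two\notin\C$. Write $U=W\cap V$ with $W\in\A_J$ and $V\in\A_{\bar J}$. Take $X,Y$ from Lemma~\ref{lem-box} for $\A_J$, $\A_{\bar J}$, and $W$. Put
\[
F^0=(X\times Y)\cup\{\tau\},\qquad F^1=(X\times\{\infty\})\cup\{\sigma\}.
\]
Let $C$ and $D$ be linear extensions of $Y\oplus\{\infty\}$ and $X$. The first and second orders are
\[
\sigma\oplus X[C]\oplus\tau\qquad\text{and}\qquad Y[D]\oplus\tau\oplus\sigma\oplus D,
\]
where the last summand orders $X\times\{\infty\}$. Let $P$ be their intersection. It induces the Cartesian product on $X\times(Y\oplus\{\infty\})$. In $P$, the source is below every point $(x,\infty)$, and the sink is above every point of $X\times Y$.

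Consider a full realizer of $P$, and take $I,W',Y'$ from Lemma~\ref{lem-box}. Identify $W'$ with $W$. It suffices to prove that $I\subseteq I(F)$. Suppose otherwise. Then, in the order $K=\bigcap_{i\in I}P_i\in\A_I$, no point $(x,\infty)$ is below a point of $X\times Y$.

Let $y^*$ be the last element of $Y'$. Name the other elements $y_w$, for $w\in W$, so that they increase along a linear extension of $W$. The points $b_w=(w,y_w)$ and $t_w=(w,\infty)$ induce $W\times\two$ in $P$. We show that they induce the same order in $K$. We already know that $t_w\not<_K b_{w'}$ for all $w,w'$. Let $w\not\leq_W w'$. For every $i\notin I$ we have
\[
b_w<_i(w',y^*)<_i t_{w'}.
\]
Since $b_w\not<_P t_{w'}$, it follows that $b_w\not<_K t_{w'}$. By transitivity, also $b_w\not<_K b_{w'}$ and $t_w\not<_K t_{w'}$.

Hence $W\times\two\in\A_I$. On the other hand, $V[\two]\in\A_{\bar J}\subseteq\A_{\bar I}$. Therefore $U\times\two=(W\times\two)\cap V[\two]$ belongs to $\C$, a contradiction.\qed
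\end{proof}

We fix one $J$-frame for each $J$, and all frames below are copies of these. An order $P$ \emph{contains} a frame if it induces on it the intersection of its two orders. Two frames $F,F'$ in $P$ \emph{cross} if
\[
\tau_F<_P\sigma_{F'}\quad\text{and}\quad\tau_{F'}<_P\sigma_F.
\]
In that case $I(F)\cap I(F')=\emptyset$ in every full realizer, since a common index would give a cycle.

We will apply frames to realizers that belong to the required classes only locally.

\begin{definition}\label{def-local}
Let $H$ be a split. A realizer $(K,R)$ is \emph{$s$-local of type $H$} if every suborder of $K$ with at most $s$ elements belongs to $\A_H$, and every suborder of $R$ with at most $s$ elements belongs to $\A_{\bar H}$. It is \emph{$s$-local} if this holds for some split $H$.
\end{definition}

\begin{lemma}\label{lem-align}
There is a constant $s_0$ with the following property. Let $P$ contain a $\{j\}$-frame $F_j$ for every $j\in[k]$ and a $J$-frame $G_J$ for every split $J$. Suppose that any two of these frames with disjoint index sets cross. Let $(K,R)$ be an $s_0$-local realizer of $P$ of type $H$. Then there is a split $J$ such that:
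\begin{enumerate}
\item[(a)] $\A_J=\A_H$ and $\A_{\bar J}=\A_{\bar H}$;
\item[(b)] $\sigma_{G_J}<_K\tau_{G_J}$;
\item[(c)] whenever a $J$-frame $F$ and a $\bar J$-frame $F'$ cross in $P$, we have $\sigma_F<_K\tau_F$ if and only if $\sigma_{F'}<_R\tau_{F'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_0$ be at least the total size of all the $F_j$ and $G_J$, and at least the total size of any two frames. On any set of at most $s_0$ elements, $P$ has a full realizer with $K=\bigcap_{i\in H}P_i$ and $R=\bigcap_{i\notin H}P_i$.

Take such a realizer on the union of all the $F_j$ and $G_J$. The $k$ sets $I(F_j)$ are nonempty and pairwise disjoint. Thus $I(F_j)=\{\pi(j)\}$ for a permutation $\pi$. We have $\A_j\subseteq\A_{\pi(j)}$, and following the cycles of $\pi$ gives equality. Hence $J=\pi^{-1}(H)$ is a split satisfying (a). The frame $G_J$ crosses every $F_j$ with $j\notin J$, so $I(G_J)\subseteq H$. Since $\A_H=\A_J\subseteq\A_{I(G_J)}$, Observation~\ref{obs-strict} gives $I(G_J)=H$. This proves (b).

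For (c), take such a full realizer on $F\cup F'$. If $\sigma_F<_K\tau_F$, then $H\subseteq I(F)$, and so $I(F')\subseteq\bar H$. Since $\A_{\bar H}=\A_{\bar J}\subseteq\A_{I(F')}$, we get $I(F')=\bar H$, that is, $\sigma_{F'}<_R\tau_{F'}$. The converse is symmetric.\qed
\end{proof}

\section{Switches}\label{sec-switches}

Our second gadget forces one of several pairs to be related. The levels in its definition will allow us to hide the choice from the intersection.

\begin{definition}\label{def-switch}
A \emph{switch} for a class $\A$ consists of a set $Z$, a \emph{level} function $\ell:Z\to\{1,2,3\}$, orders $Q_1,\ldots,Q_d\in\A$ on $Z$ with $d\geq2$, and pairs $(x_1,y_1),\ldots,(x_d,y_d)$ called \emph{slots}. An ordered pair of distinct elements is \emph{fixed} if it belongs to all of the $Q_t$ or to none, and \emph{free} otherwise. We require:
\begin{enumerate}
\item[(S1)] every free pair $(x,y)$ satisfies $\ell(x)>\ell(y)$;
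\item[(S2)] $(x_t,y_t)$ belongs to $Q_{t'}$ if and only if $t=t'$;
\item[(S3)] every order in $\A$ on $Z$ that agrees with the $Q_t$ on all fixed pairs contains a slot.
\end{enumerate}
We write $Q_0=Q_1\cap\cdots\cap Q_d$.
\end{definition}

\begin{lemma}\label{lem-switch}
Every proper nonlinear closed class $\A$ has a switch with three slots. It also has a switch with two slots in which $\ell(x_t)=3$ and $\ell(y_t)=1$ for both slots.
\end{lemma}

\begin{proof}
Choose $Q\notin\A$ with as few elements as possible and, subject to this, with as many relations as possible. Then $Q$ is prime, since $\A$ is closed. It has at least four elements, since $\SP\subseteq\A$. In particular, every element of $Q$ is incomparable with some other element.

Recall that an incomparable pair $(x,y)$ is \emph{critical} if everything below $x$ is below $y$, and everything above $y$ is above $x$ (cf.~\cite{Trotter}). Adding a critical pair to $Q$ gives an order, and this order belongs to $\A$ by the choice of $Q$. Select any $d\geq2$ critical pairs as slots, and let $Q_t$ be $Q$ with the $t$-th slot added. Then the slots are the only free pairs, and (S2) and (S3) hold. It remains to select the slots so that suitable levels exist.

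View the critical pairs as arcs $x\to y$. This digraph is acyclic, because two elements on a directed cycle would form a module. For each ordered incomparable pair $(u,v)$ there is a critical pair $(x,y)$ with $x\leq u$ and $v\leq y$. Namely, take $x\leq u$ minimal with $x\not\leq v$, and then $y\geq v$ maximal with $x\not\leq y$. Applying this to $(u,v)$ and $(v,u)$, we obtain critical pairs $(x,y)$ and $(x',y')$ with
\begin{equation}\label{eq-critical}
u\in[x,y']\quad\text{and}\quad v\in[x',y],
\end{equation}
where $[a,b]=\{z\mid a\leq z\leq b\}$. These two critical pairs are distinct. Every element of the first interval is incomparable with every element of the second. If there were only two critical pairs, then $Q$ would be the disjoint union of these intervals and would not be prime. So there are at least three arcs.

Among any three arcs of an acyclic digraph, there are two such that the head of neither is the tail of the other. Giving level 3 to their tails and level 1 to all other elements yields the switch with two slots.

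Suppose that some three arcs do not form a directed path. Let $\ell(z)$ be one more than the length of a longest directed path from $z$ that uses only these arcs. This yields a switch with three slots. Such a triple exists if there are at least four arcs: if $e_1,e_2,e_3$ is a directed path and $e_4$ is another arc, then $e_1,e_3,e_4$ do not form one.

In the remaining case, the arcs are exactly $b\to a\to d\to c$. By~(\ref{eq-critical}), every incomparable pair consists of $a$ and an element of $[b,d]$, or of $d$ and an element of $[a,c]$. Put $M=[b,d]\setminus\{d\}$ and $M'=[a,c]\setminus\{a\}$. Then $Q=\{a,d\}\cup M\cup M'$. The elements of $M$ are below $d$ and incomparable with $a$. Those of $M'$ are above $a$ and incomparable with $d$. Each element of $M$ is comparable with each element of $M'$, and is below it because $a\not<d$. Thus $M$ and $M'$ are modules. It follows that $Q$ has four elements, so $Q=\N$ and $\A=\SP$.

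For $\SP$ we give a switch on $Z=\{1,\ldots,6\}$ explicitly:
\begin{align*}
Q_1&=1\oplus\bigl(2+(3\oplus(4+(5\oplus6)))\bigr), & (x_1,y_1)&=(1,3),\\
Q_2&=((1\oplus2)+3)\oplus(4+(5\oplus6)), & (x_2,y_2)&=(2,5),\\
Q_3&=\bigl((((1\oplus2)+3)\oplus4)+5\bigr)\oplus6, & (x_3,y_3)&=(4,6).
\end{align*}
The pairs common to the three orders are $12,14,16,34,36,56$, and the free pairs are $13,15,24,25,26,35,46$. Give level 3 to the elements $1,2$, level 2 to $3,4$, and level 1 to $5,6$. Then (S1) and (S2) hold. A series-parallel order that agrees on the fixed pairs is connected and has $1,\ldots,6$ as a linear extension. So it is a linear sum of its suborders on $\{1,\ldots,j\}$ and $\{j+1,\ldots,6\}$, for some $1\leq j\leq5$. For every such $j$ it contains a slot, which proves (S3).\qed
\end{proof}

\section{Encoding Boolean satisfiability}\label{sec-sat}

A $3$-CNF formula is \emph{tripartite} if its variables are partitioned into sets $V_1,V_2,V_3$, and every clause has three literals, of which the $t$-th has its variable in $V_t$. Satisfiability is NP-hard for these formulas. Indeed, given any $3$-CNF formula, make three copies of each variable and use the $t$-th copy in the $t$-th position. Make the copies equal by binary clauses. Then replace each binary clause $\alpha$ by $(\alpha\vee z)\wedge(\alpha\vee\overline z)$, with a new variable $z$ in the missing part.

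Assume that at least one split exists, and let $\phi$ be a tripartite formula. We first construct an order $B_J$, called a \emph{board}, for each split $J$. Then we join the boards into one order $P_\phi$. We need all the boards because we cannot control which split Lemma~\ref{lem-align} selects.

\subsection{The board of a split}

Fix a split $J$. By Lemma~\ref{lem-switch}, fix a switch for $\A_J$ with three slots, and a switch for $\A_{\bar J}$ with two slots that go from level 3 to level 1. Take a copy $Z_g$ of the first for each clause $g$, and a copy $Z_h$ of the second for each variable $h$. The $t$-th slot of $Z_g$ corresponds to the $t$-th literal of $g$. The two slots of $Z_h$ correspond to the literals $h$ and $\overline h$.

\medskip
\textbf{Columns and rows.}
The elements of the sets $Z_g$ are \emph{columns}, and the elements of the sets $Z_h$ are \emph{rows}. There is a \emph{test row} for each fixed pair of each $Z_g$, and a \emph{test column} for each fixed pair of each $Z_h$. There are also five columns and five rows named $\bot,\lambda_1,\lambda_2,\lambda_3,\top$. The columns and the rows are each ordered according to the expression
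\begin{equation}\label{eq-layout}
\bot\oplus\lambda_1\oplus\bigl(\Gamma_{13}+(\Gamma_{12}\oplus\lambda_2\oplus\Gamma_{23})\bigr)\oplus\lambda_3\oplus\top .
\end{equation}
Here the \emph{gap} $\Gamma_{ab}$, whose \emph{ends} are $a$ and $b$, is a possibly empty disjoint union of \emph{components}. They are assigned as follows.
\begin{itemize}
\item The test row or test column of a fixed pair $(u,w)$ is a component of a gap whose ends include $\ell(u)$ and $\ell(w)$.
\item Each $Z_g$, ordered by its $Q_0$, is a component of the column gap $\Gamma_{13}$.
\item Each $Z_h$ with $h\in V_t$, ordered by its $Q_0$, is a component of the row gap with ends $\ell(y_t)$ and $\ell(x_t)$, where $(x_t,y_t)$ is the $t$-th slot of the clause switch.
\end{itemize}

The board consists of single points and of frames. Every point and every half of a frame lies in one column and one row. A \emph{vertical frame} is a $J$-frame whose halves lie in the same column, with the row of $F^0$ below the row of $F^1$. A \emph{horizontal frame} is a $\bar J$-frame whose halves lie in the same row, with the column of $F^0$ below the column of $F^1$.

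Each column has a linearly ordered list of its contents. An entry of this list is a point, a whole vertical frame with its first order, or a half of a horizontal frame with the restriction of its second order. Substituting for every column the linear sum of its list gives an order $K_0$. Symmetrically, the lists of the rows give an order $R_0$. We define
\[
B_J=K_0\cap R_0.
\]
Note that $B_J$ contains each of its frames in the sense of Section~\ref{sec-frames}. We now specify the contents. Any choice of lists that obeys the following rules will do.

\medskip
\textbf{Representatives.}
For each $z\in Z_g$, place a point $\hat z$ in column $z$ and row $\lambda_{\ell(z)}$.

\medskip
\textbf{Reference frames.}
The first and the last entry of each row $\lambda_a$ are horizontal frames with halves in the columns $\bot$ and $\top$.

\medskip
\textbf{Tests.}
Let $(u,w)$ be a fixed pair of $Z_g$. Its test row contains, in this order, a point $u'$ in column $u$, a horizontal frame with halves in the columns $\bot$ and $\top$, and a point $w'$ in column $w$. If $(u,w)\in Q_0$, list $\hat u$ before $u'$ and $w'$ before $\hat w$ in their columns. Otherwise list $u'$ before $\hat u$ and $\hat w$ before $w'$.

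We call each of these prescriptions ``$e$ before $f$'' a \emph{link}. The rows of $e$ and $f$ are distinct and comparable. If the row of $f$ is the lower one, add a vertical frame between $e$ and $f$ in their column. Its half $F^1$ goes after $e$ in the row of $e$, and its half $F^0$ goes before $f$ in the row of $f$. In each row, a point and the halves attached to it in this way are listed consecutively.

\medskip
The last three rules are also applied to every $Z_h$, with rows and columns exchanged and with horizontal and vertical exchanged. In particular, each column $\lambda_a$ begins and ends with a vertical reference frame. One more rule joins the clauses to the variables.

\medskip
\textbf{Connections.}
Consider an occurrence of a literal in a clause $g$, and let $h$ be its variable. Let $(x,y)$ and $(x',y')$ be the corresponding slots of $Z_g$ and $Z_h$. Add a point $p$ in column $x$ and row $x'$, before the representative in both lists. Add a point $q$ in column $y$ and row $y'$, after the representative in both lists. By the choice of the gaps, in $B_J$ we have
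\begin{equation}\label{eq-connection}
p<\hat x,\qquad p<\hat x',\qquad \hat y<q,\qquad \hat y'<q,\qquad p\not<q.
\end{equation}

This completes the board. The next observation is immediate from the rules.

\begin{observation}\label{obs-levels}
Every element in a column $z\in Z_g$ lies in row $\lambda_{\ell(z)}$ or in a gap that has $\ell(z)$ as an end. The symmetric statement holds for the rows in $Z_h$.
\end{observation}

\begin{lemma}\label{lem-complete}
If $\phi$ is satisfiable, then $B_J=K_+\cap R_+$ for some $K_+\in\A_J$ and $R_+\in\A_{\bar J}$ that are obtained from $K_0$ and $R_0$ by changing only the orders on the switches.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. On each $Z_g$, replace $Q_0$ by the order $Q_t$ of a true literal of $g$. On each $Z_h$, replace $Q_0$ by the order of the \emph{false} literal of $h$. Let $K_+\supseteq K_0$ and $R_+\supseteq R_0$ be the resulting orders. They belong to $\A_J$ and $\A_{\bar J}$, because these classes are closed and contain $\SP$.

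Suppose that a pair $(e,f)$ belongs to $K_+\cap R_+$ but not to $K_0$. Then the columns of $e$ and $f$ form a free pair $(x,y)$ of some $Z_g$, so $\ell(x)>\ell(y)$. We distinguish three cases.

\textbf{Case 1.} The rows of $e$ and $f$ do not lie in a common component of a gap. By~(\ref{eq-layout}) and Observation~\ref{obs-levels}, some row $\lambda_a$ is at or above the row of $e$ and at or below the row of $f$. The same observation then gives $\ell(x)\leq a\leq\ell(y)$, a contradiction.

\textbf{Case 2.} Both lie in one test row. This is the row of a fixed pair $(u,w)$ of $Z_g$. Among the columns of $Z_g$ it meets only $u$ and $w$, and everything in column $u$ precedes everything in column $w$. So $(x,y)=(u,w)$ is fixed, a contradiction.

\textbf{Case 3.} Both rows lie in one set $Z_h$. The variable $h$ occurs at most once in $g$, so $e$ and $f$ are the two points of one connection. Since $\ell(x)>\ell(y)$, we have $(e,f)=(p,q)$. By (S2), the literal of this connection was selected in both $Z_g$ and $Z_h$. It is therefore both true and false, a contradiction.

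Hence $K_+\cap R_+\subseteq K_0$. By symmetry $K_+\cap R_+\subseteq R_0$, and the lemma follows.\qed
\end{proof}

\begin{lemma}\label{lem-connected}
The graph on the frames of $B_J$ that joins each vertical frame to the horizontal frames crossing it is connected.
\end{lemma}

\begin{proof}
Call a frame \emph{long} if its halves lie in the columns $\bot,\top$ or in the rows $\bot,\top$. Every long vertical frame crosses every long horizontal frame. Any other vertical frame belongs to a link and has one half in a row $\lambda_a$. It crosses the last reference frame of that row if this half is $F^0$, and the first if it is $F^1$. The remaining horizontal frames are treated symmetrically.\qed
\end{proof}

\begin{lemma}\label{lem-sound}
Let $(K,R)$ be a realizer of $B_J$. Suppose that $\sigma_F<_K\tau_F$ for every vertical frame $F$, and $\sigma_F<_R\tau_F$ for every horizontal frame $F$. Suppose also that $K$ induces a member of $\A_J$ on the representatives of each $Z_g$, and that $R$ induces a member of $\A_{\bar J}$ on the representatives of each $Z_h$. Then $\phi$ is satisfiable.
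\end{lemma}

\begin{proof}
Every link ``$e$ before $f$'' in a column satisfies $e<_K f$. Indeed, either $e<f$ holds in $B_J$, or the frame of the link gives $e<_K\sigma_F<_K\tau_F<_K f$.

Consider the test of a fixed pair $(u,w)$ of $Z_g$. If $(u,w)\in Q_0$, then $u'<w'$ in $B_J$, and so $\hat u<_K u'<_K w'<_K\hat w$. Otherwise $u'\not<w'$ in $B_J$. The horizontal frame $F$ of the test gives $u'<_R\sigma_F<_R\tau_F<_R w'$, so $u'\not<_K w'$. Since $u'<_K\hat u$ and $\hat w<_K w'$, it follows that $\hat u\not<_K\hat w$.

Thus $K$ agrees with the switch on all fixed pairs of representatives. By (S3), each $Z_g$ has a slot $(x,y)$ with $\hat x<_K\hat y$. Symmetrically, each $Z_h$ has a slot $(x',y')$ with $\hat x'<_R\hat y'$. Select one such slot in every switch, and let the literal selected in $Z_h$ be false. This defines a truth assignment.

If the literal selected in a clause were false, then by~(\ref{eq-connection}) its connection would satisfy both $p<_K q$ and $p<_R q$. This is impossible, since $p\not<q$ in $B_J$. So every clause has a true literal.\qed
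\end{proof}

\subsection{Joining the boards}

\begin{theorem}\label{thm-local}
There is a constant $s$, and a polynomial time construction of an order $P_\phi$ from a tripartite formula $\phi$, such that:
\begin{enumerate}
\item[(a)] if $\phi$ is satisfiable, then $P_\phi\in\C$;
\item[(b)] if $P_\phi$ has an $s$-local realizer, then $\phi$ is satisfiable.
\end{enumerate}
\end{theorem}

\begin{proof}
The order $P_\phi$ has one \emph{piece} for each split $J$, namely the board $B_J$, and one piece for each $j\in[k]$, namely a $\{j\}$-frame $F_j$. Each piece has an index set $J$ and two orders $K_0,R_0$. For $F_j$ the index set is $\{j\}$, and the two orders are its first and second orders.

We write each of these orders as a linear sum of three possibly empty \emph{layers}. For a board, the layers of $K_0$ are formed by column $\bot$, the columns other than $\bot$ and $\top$, and column $\top$. The layers of $R_0$ are defined in the same way from the rows. For $F_j$, all of $K_0$ is in the middle layer, while $R_0$ has first layer $F_j^0$ and last layer $F_j^1$.

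For $j\in[k]$, define an order $O_j$ on the union of the pieces as follows. From a piece with index set $J$, take $K_0$ if $j\in J$ and $R_0$ otherwise. Form the linear sum of all the first layers, then all the middle layers, and then all the last layers, going through the pieces in a fixed sequence. Put
\[
P_\phi=O_1\cap\cdots\cap O_k.
\]
On each piece, $P_\phi$ induces $K_0\cap R_0$. The number of pieces and the sizes of frames and switches do not depend on $\phi$, so the construction takes polynomial time.

(a) On each board, replace $K_0,R_0$ by the orders $K_+,R_+$ of Lemma~\ref{lem-complete}, which have the same layers. On every piece, write the first of the two orders as an intersection of members of the classes $\A_j$ with $j\in J$. Write the second as an intersection of members of the classes $\A_j$ with $j\notin J$. Each factor extends a linear sum of three layers, and so is itself a linear sum on the same three sets. Build $O_j'$ from the $j$-th factors in the same way as $O_j$. Then $O_j'\in\A_j$. The relations between different pieces are unchanged, and inside each piece the intersection is still $K_0\cap R_0$. Hence $P_\phi=\bigcap_j O_j'\in\C$.

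(b) Let $G_J$ be a vertical reference frame of $B_J$. Consider one of the frames $F_j$ or $G_J$, with index set $J$. In $O_i$, its source and sink both lie in a middle layer if $i\in J$. If $i\notin J$, its sink lies in a first layer and its source in a last layer. It follows that any two of these frames with disjoint index sets cross.

Let $s$ be at least $s_0$ and at least the size of every switch. Given an $s$-local realizer $(K,R)$, take the split $J$ from Lemma~\ref{lem-align}. By parts (b) and (c) of that lemma and by Lemma~\ref{lem-connected}, all frames of $B_J$ satisfy the assumption of Lemma~\ref{lem-sound}. By part (a) and the choice of $s$, so do the representatives. Hence $\phi$ is satisfiable.\qed
\end{proof}

\section{The recognition of intersections of hereditary classes}\label{sec-main}

\subsection{Amplification}

We now remove the assumption that the classes are closed. The idea is to substitute an instance into itself a constant number of times. A small suborder that occurs in every copy of the instance must then occur in nested form.

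\begin{lemma}\label{lem-amplify}
Fix $r,c,n\geq1$. From an order $P$ on a set $V$ with $|V|\geq2$, one can construct in polynomial time an order $P^\sharp\in\langle\{P\}\rangle$ with the following property. Let the realizers of $P$ of length $r$ be colored with $c$ colors, and let $(T_1,\ldots,T_r)$ be a realizer of $P^\sharp$. Then there are realizers $(P_1^v,\ldots,P_r^v)$ of $P$, one for each node $v$ of $V^n$ and all of the same color, such that each $T_i$ contains a copy of the tree order defined by the orders $P_i^v$.
\end{lemma}

\begin{proof}
Put $m=2r|V|^2$. Let $E_0$ be a single point, and let $E_{d+1}=P[E_d\oplus\cdots\oplus E_d]$, with $m$ summands. Define $P^\sharp=E_{cn}$. It has $(m|V|)^{cn}$ elements.

Consider a realizer $(T_1,\ldots,T_r)$ of $E_{d+1}$. Let $D_{x,1},\ldots,D_{x,m}$ be the copies of $E_d$ that replace $x\in V$, in increasing order. Fix $i$ and distinct $x,y\in V$. Call $(a,b)$ \emph{mixed} if $T_i$ contains some but not all pairs of $D_{x,a}\times D_{y,b}$. If $(a,b)$ is mixed, $a'<a$, and $b'>b$, then transitivity gives $D_{x,a'}\times D_{y,b'}\subseteq T_i$. So there is at most one mixed pair for each value of $a+b$, and there are fewer than $2m$ in total.

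Choose an index $a(x)$ independently and uniformly for each $x$. The probability that $(a(x),a(y))$ is mixed for some $i,x,y$ is less than $r|V|^2\cdot2/m=1$. Hence we can choose one copy of $E_d$ for each $x$ so that every $T_i$ is uniform between any two chosen copies. The relations between these copies form a realizer of $P$.

Apply this argument to $P^\sharp$, and then recursively inside the chosen copies. We obtain a set indexed by $V^{cn}$ on which every $T_i$ is a tree order, with a realizer of $P$ at each node. Lemma~\ref{lem-ramsey}(a) completes the proof.\qed
\end{proof}

\subsection{The hardness theorems}

\begin{theorem}\label{thm-two}
Let $\cP_1$ and $\cP_2$ be proper hereditary classes that contain all series-parallel orders. Then it is NP-hard to decide whether a given order equals $P_1\cap P_2$ for some $P_1\in\cP_1$ and $P_2\in\cP_2$.
\end{theorem}

\begin{proof}
Call a class \emph{available} if it equals $\Z_1\wedge\Z_2$ for closed classes $\Z_i\subseteq\cP_i$. There is an inclusion-maximal available class. To find one, enumerate all orders, and keep an order whenever some available class contains it together with all the orders kept before. Choose a witnessing pair $(\Z_1,\Z_2)$ at each stage, and take a limit along a subsequence. By Observation~\ref{obs-limit}, this gives an available class $\C$ that contains every kept order. Any member of an available class containing $\C$ would have been kept, so $\C$ is maximal.

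The class $\C$ is closed, and it is proper by Lemma~\ref{lem-proper}(a). We apply Sections~\ref{sec-frames} and~\ref{sec-sat} to it. We will use the following fact:
\begin{itemize}
\item[$(*)$] If $\Z_i\subseteq\cP_i$ are closed and $\C\subseteq\Z_1\wedge\Z_2$, then $\Z_1\subseteq\A_J$ and $\Z_2\subseteq\A_{\bar J}$ for some split $J$.
\end{itemize}
To prove it, replace any $\Z_i$ that equals $\Lin$ by $\SP$. The product is available and contains $\C$, so it equals $\C$, and Corollary~\ref{cor-dominate} applies. In particular, a split exists. Let $s$ be the constant of Theorem~\ref{thm-local}.

A \emph{profile} is a pair $(\G_1,\G_2)$ of sets of isomorphism types of orders with at most $s$ elements. There are finitely many profiles. A profile is \emph{safe} if $\G_1\subseteq\A_J$ and $\G_2\subseteq\A_{\bar J}$ for some split $J$. Let $C_n\in\C$ be a linear sum of all members of $\C$ with at most $n$ elements.

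\begin{myclaim}\label{claim-safe}
There is $n\geq2$ with the following property. Let $(U_1,U_2)$ be a realizer of $C_n$, and let $(\G_1,\G_2)$ be a profile. If, for $i=1,2$, all members of $\langle\G_i\cup\{U_i\}\rangle$ with at most $n$ elements belong to $\cP_i$, then the profile is safe.
\end{myclaim}

Otherwise one unsafe profile is a counterexample for infinitely many $n$. Along a subsequence, the classes $\langle\G_i\cup\{U_i\}\rangle$ converge to closed classes $\Z_i$ with $\G_i\subseteq\Z_i\subseteq\cP_i$. Every member of $\C$ is a suborder of almost every $C_n$, so $\C\subseteq\Z_1\wedge\Z_2$. By $(*)$ the profile is safe. This contradiction proves the claim.

Fix $n$ as in Claim~\ref{claim-safe}. Given a tripartite formula $\phi$, let $P=P_\phi\oplus C_n$. Color each realizer $(P_1,P_2)$ of $P$ by its restriction to $C_n$ together with its profile, in which $\G_i$ lists the suborders of $P_i$ on at most $s$ elements of $P_\phi$. The number of colors is bounded by a constant $c$. Our reduction outputs the order $P^\sharp$ of Lemma~\ref{lem-amplify}, for $r=2$ and these values of $c$ and $n$.

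If $\phi$ is satisfiable, then $P\in\C$ by Theorem~\ref{thm-local}(a). Since $\C$ is closed, $P^\sharp\in\C\subseteq\cP_1\wedge\cP_2$.

Conversely, let $P^\sharp=T_1\cap T_2$ with $T_i\in\cP_i$. Let $(U_1,U_2)$ and $(\G_1,\G_2)$ make up the common color given by Lemma~\ref{lem-amplify}. By Observation~\ref{obs-tree}, $T_i$ contains every member of $\langle\G_i\cup\{U_i\}\rangle$ with at most $n$ elements. Since $\cP_i$ is hereditary, Claim~\ref{claim-safe} shows that the profile is safe. The realizer at any node therefore restricts to an $s$-local realizer of $P_\phi$. By Theorem~\ref{thm-local}(b), $\phi$ is satisfiable.\qed
\end{proof}

For three or more factors, the classes need not contain the series-parallel orders.

\begin{theorem}\label{thm-three}
Let $r\geq3$, and let $\cP_1,\ldots,\cP_r$ be proper hereditary classes that contain all linear orders. Then the recognition of $\cP_1\wedge\cdots\wedge\cP_r$ is NP-hard.
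\end{theorem}

\begin{proof}
A product of two or more of the classes is proper and hereditary by Lemma~\ref{lem-proper}(a), and it contains $\Lin\wedge\Lin\supseteq\SP$. If $r\geq4$, or if one of the classes contains $\SP$, we can therefore group the factors into two classes to which Theorem~\ref{thm-two} applies.

So let $r=3$, and choose $n$ such that each $\cP_i$ omits a series-parallel order with at most $n$ elements. We reduce from the problem of deciding whether an order $P$ has dimension at most three, which is NP-complete~\cite{Yan}. We may assume that $P$ contains $\two$. Construct $P^\sharp$ by Lemma~\ref{lem-amplify} with $c=8$.

If $P$ has dimension at most three, then so does $P^\sharp$, and thus $P^\sharp\in\cP_1\wedge\cP_2\wedge\cP_3$. Conversely, let $P^\sharp=T_1\cap T_2\cap T_3$ with $T_i\in\cP_i$. Color a realizer of $P$ by the set of indices at which it is not linear. If the common color in Lemma~\ref{lem-amplify} contained an index $i$, then every $P_i^v$ would contain a two-element antichain as well as $\two$. By Observation~\ref{obs-tree}, $T_i$ would contain all series-parallel orders with at most $n$ elements, which is impossible. So the common color is empty, and $P$ has dimension at most three.\qed
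\end{proof}

In both theorems the problem is NP-complete if membership in each class is in NP. We record two consequences. The first concerns the $\cP$-dimension.

\begin{corollary}\label{cor-dimension}
Let $\cP$ be a proper hereditary class that contains all linear orders, and fix $r\geq2$. Deciding whether the $\cP$-dimension is at most $r$ is NP-hard if $r\geq3$ or $\SP\subseteq\cP$. In particular, if $\cP$ is closed under substitution, the problem is NP-hard in all cases except the polynomial case $\cP=\Lin$, $r=2$.
\end{corollary}

\begin{corollary}\label{cor-forbidden}
Fix orders $Q_1,\ldots,Q_r$. Consider the problem of deciding whether an order equals $P_1\cap\cdots\cap P_r$, where $P_i$ has no suborder isomorphic to $Q_i$.
\begin{enumerate}
\item[(a)] For $r=2$, it is NP-complete if both $Q_1$ and $Q_2$ contain $\N$.
\item[(b)] For $r\geq3$, it is polynomial if some $Q_i$ is a chain, and NP-complete otherwise.
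\end{enumerate}
\end{corollary}

\begin{proof}
The problem is in NP, and hardness follows from Theorems~\ref{thm-two} and~\ref{thm-three}. Suppose that some $Q_i$ is a chain, and let $m$ be the least size of such a chain. A positive instance $P$ has no chain of $m$ elements. This condition is also sufficient: take $P_i=P$ when $Q_i$ is a chain, and let $P_i$ be a linear extension of $P$ otherwise.\qed
\end{proof}

\section{Concluding remarks}\label{sec-conclusion}

Among proper hereditary classes that contain the linear orders, we have shown that intersections of three or more orders are always hard to recognize. For two orders, the same holds when both classes contain the series-parallel orders. Each reduction uses finitely many constants and gadgets that depend only on the classes. Our proof establishes their existence, but it does not compute them from a description of the classes.

Our results do not classify the products of two classes in which one class omits a series-parallel order. This range contains the polynomial cases of~\cite{MS,Mertzios,Tak2}. It also contains hard cases, such as the product of the linear and the two-dimensional orders. Two natural problems that we leave open are the recognition of $\Lin\wedge\SP$, and of the intersections of an interval order with a series-parallel order. Our boards use disjoint unions in both factors, so these problems require a different construction or a new algorithm.

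\end{document}
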